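\documentclass[]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\title[A short proof of Chen's bound]{A Short Proof of Chen's Bound for the Dimension of the Hilbert Scheme of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\NN}{\mathcal N}
\newcommand{\HH}{\mathcal H}

\begin{document}

\begin{abstract}
Take a component of the Hilbert scheme whose general member is a smooth irreducible nondegenerate curve of degree $d$ and genus $g$ in $\PP^3$. D.~Chen gave a lower bound for its dimension that improves on $4d$ when $g^2\geq d^3$. We give a short self-contained proof, in which a linear system replaces the deformation theory of a curve on a singular surface. We also determine the borderline pairs $(d,g)$ at which the formula must be corrected. The argument extends to curves in $\PP^r$ and on a quadric threefold.
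\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
This section fixes the notation, states the results, and compares the argument with earlier ones.

Let $\HH_{d,g,r}$ be the Hilbert scheme of subschemes of $\PP^r$ with Hilbert polynomial $dm+1-g$. Write $l_{d,g,r}$ for the least dimension of a component whose general member is a smooth irreducible nondegenerate curve. The starting point is a textbook estimate, cf.\ \cite[Section 1.E]{HM}.

\begin{theorem}
\label{classical}
If $C\subset\PP^3$ is a smooth curve of degree $d$, every component of the Hilbert scheme through $[C]$ has dimension at least $\chi(\NN_{C/\PP^3})=4d$ and at most $h^0(\NN_{C/\PP^3})$.
\end{theorem}

The genus of a nondegenerate curve in $\PP^3$ is at most $\pi(d,3)=\lfloor (d-2)^2/4\rfloor$. The main theorem of Chen \cite[Theorem 1.4]{C} improves the bound $4d$ in the range $g^2\geq d^3$, by means of the function
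$$ \mu=\mu(d,g)=1+\left\lfloor\frac{d^2-3d-2g}{g+d+\sqrt{g^2-d^3+4dg+4d^2}}\right\rfloor. $$
That theorem needs a small correction. For fixed $d$ and real $t>0$, put
$$ \varphi(t)=\frac d2\Big(t+\frac dt-4\Big). $$
Call $(d,g)$ \emph{exceptional} if $g^2\geq d^3$ and $t=\mu+1$ satisfies all three conditions
$$ g=\lfloor\varphi(t)\rfloor+1,\qquad 3d\geq t^3+11t,\qquad (t\leq 3\ \text{ or }\ t\mid d). $$

\begin{theorem}
\label{main}
Let $d\geq3$ and $0\leq g\leq\pi(d,3)$. If $(d,g)$ is not exceptional, then
\begin{equation}
\label{bound}
l_{d,g,3}\geq\begin{cases}
4d, &\text{if $g^2<d^3$};\\
4d+g-1-\mu d, &\text{if $g^2\geq d^3$}.
\end{cases}
\end{equation}
If $(d,g)$ is exceptional, then \eqref{bound} is false, and it holds with $\mu+1$ in place of $\mu$.
\end{theorem}

In \cite{C}, inequality \eqref{bound} is asserted without exceptions, so Theorem \ref{main} proves it in every case where it is true. For an example of failure, take $d=100$ and $g=2401$. Then $\mu=1$ and the right side of \eqref{bound} is $2700$. A smooth complete intersection of type $(2,50)$ has this degree and genus, yet
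$$ h^0(\NN_{C/\PP^3})=h^0(\OO_C(2))+h^0(\OO_C(50))=9+2600=2609. $$
The cause is a missing summand $1$ in the genus bound quoted in \cite[Theorem 2.1]{C}.

We keep Chen's plan, which is to put the curve $C$ on a surface $S$ of low degree and then move it on $S$. Both steps become simpler.

For the second step, \cite{C} bounds the singular locus of $S$, invokes obstruction theory for generically unobstructed subschemes, proves two sequences of K\"ahler differentials exact, and shows that an $\mathrm{Ext}^2$ vanishes. Our main observation is that none of this is needed. The linear system of $C$ on $S$ is already large enough, whatever the singularities of $S$, and one exact sequence computes its dimension. That computation is standard for smooth $S$, cf.\ \cite[Section 2]{KO}. For singular $S$, the linear system and the sequence belong to Hartshorne's theory of generalized divisors \cite[2.6, 2.9]{Ha2}. We give the proof directly.

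For the first step, \cite{C} cites Halphen's bound, proved by Gruson and Peskine \cite{GP}. See also Harris \cite{H}, and Macr\`\i\ and Schmidt \cite{MS} for a proof by wall-crossing. We prove the form we need in three short lemmas. The first is Laudal's lifting lemma \cite{L}. The idea of proving it by differentiating with respect to the plane is known, cf.\ \cite{GP2}, \cite{CC}, \cite{M}, and here it comes down to one change of variables. The second is the numerical character of \cite{GP}, together with its connectedness. The third uses Chebyshev's sum inequality in place of a search for the extremal character. Since we work over the field of the generic plane, no monodromy or uniform position argument is required.

The method also applies to rigidity. A nondegenerate curve in $\PP^r$ is \emph{rigid} if all its deformations come from $\mathrm{PGL}_{r+1}$. See \cite{HM} and \cite{KKL} for the problem of finding such curves.

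\begin{theorem}
\label{rigid}
Let $r\geq4$. A smooth irreducible nondegenerate curve in $\PP^r$ of degree $d$ and genus $g\geq\frac{r-2}{\sqrt{2r-5}}\,d\sqrt d$ is not rigid.
\end{theorem}

For $r=4$ this gives \cite[Theorem 1.5]{C}, with the coefficient $3$ lowered to $2/\sqrt3$. For $r\geq5$ it proves \cite[Conjecture 1.6]{C}.

Finally, let $Q\subset\PP^4$ be a smooth quadric. Let $\HH_{d,g}(Q)$ be the union of those components of its Hilbert scheme whose general member is a smooth irreducible nondegenerate curve of degree $d$ and genus $g$.

\begin{theorem}
\label{quadric}
If $g>\frac23d\sqrt d+2d+1$, every component of $\HH_{d,g}(Q)$ has dimension greater than $3d$.
\end{theorem}

This is the lower bound in \cite[Theorem 1.7]{C}, with $1/\sqrt2$ lowered to $2/3$. The other half of that theorem constructs components of dimension $3d$ for small $g$, and we do not treat it.

The ground field is $\CC$. From now on, $C$ denotes a smooth irreducible projective curve of degree $d$ and genus $g$.

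\section{The Hilbert scheme of curves in $\PP^3$}
This section proves Theorem \ref{main}. We first find a surface of low degree through $C$, and then compute the linear system of $C$ on it. This gives \eqref{bound} unless $g=\lfloor\varphi(\mu+1)\rfloor+1$. The last subsection only serves to decide what happens at that value.

\subsection{The generic plane section}
Let $C\subset\PP^3$. Choose affine coordinates $x,y,z$ such that $C$ is not contained in the plane at infinity, and let $R$ be the coordinate ring of the affine part of $C$. Let $K=\CC(a,b,c)$ be a field of rational functions, and let $\Pi\subset\PP^3_K$ be the plane
$$ z=ax+by+c. $$
It avoids the points of $C$ at infinity, so $\Gamma=C_K\cap\Pi$ is a finite subscheme of degree $d$ in $\operatorname{Spec}K[x,y]$. Eliminating $c$ shows that the ring of $\Gamma$ is a localization of the domain $R[a,b]$. Hence the ideal of $\Gamma$ in $K[x,y]$ is prime. Fix a nonzero element $f$ of least degree in this ideal, and put $\sigma=\deg f$. Then $f$ is irreducible over $K$.

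\begin{lemma}
\label{lift}
If $\sigma(\sigma+1)<d$, then $C$ lies on a surface of degree $\sigma$.
\end{lemma}

\begin{proof}
Scale $f$ so that its coefficients lie in $\CC[a,b,c]$ and have no common factor. The substitution $z=ax+by+c$ identifies two polynomial rings,
$$ P=\CC[a,b,c,x,y]=\CC[a,b,x,y,z]. $$
The elements of $P$ that vanish on $\Gamma$ form the kernel of $P\to R[a,b]$. Let $D$ be the derivative $\partial/\partial a$ in the second set of variables. It preserves this kernel, so $Df$ vanishes on $\Gamma$.

In the first set of variables $D=\partial/\partial a-x\,\partial/\partial c$, so $Df$ has degree at most $\sigma+1$ in $x,y$. By B\'ezout's theorem $f$ divides $Df$ in $K[x,y]$, and by Gauss's lemma it does so in $P$. But in the second set of variables $D$ lowers the degree in $a$. Hence $Df=0$.

The same holds for $b$, so $f=F(x,y,z)$ for a complex polynomial $F$ vanishing on $C$. The leading form of $F$ stays nonzero on substituting $ax+by$ for $z$, so $\deg F=\sigma$.
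\end{proof}

Next we relate $\sigma$ to the genus.

\begin{lemma}
\label{character}
There are integers $n_0\geq\dots\geq n_{\sigma-1}\geq\sigma$ with $n_i-n_{i+1}\leq1$ such that
$$ d=\sum_{i<\sigma}(n_i-i),\qquad 2g-2+3d\leq\sum_{i<\sigma}(n_i-i)(n_i+i). $$
\end{lemma}

\begin{proof}
Homogenize $f$, and choose coordinates $u,v,w$ on $\Pi$ in which it is monic in $w$. The domain $B=K[u,v,w]/(f)$ is free over $A=K[u,v]$, with basis $1,w,\dots,w^{\sigma-1}$. Let $J\subset B$ be the homogeneous ideal of $\Gamma$. As $B/J$ is a one-dimensional domain, it is a torsion $A$-module of depth one. By the Auslander--Buchsbaum formula, $J$ is free of rank $\sigma$ over $A$. Let $n_0\geq\dots\geq n_{\sigma-1}$ be the degrees of a homogeneous basis. They are at least $\sigma$ by the choice of $f$.

Suppose $n_i\geq n_{i+1}+2$. Then the $A$-span of the basis elements of index greater than $i$ is stable under multiplication by $w$, for degree reasons. It is therefore a nonzero ideal of the domain $B$, and so has rank $\sigma$, a contradiction.

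The Hilbert series of $B/J$ is $\sum_i(T^i-T^{n_i})/(1-T)^2$. Thus the Hilbert function $h_\Gamma(m)$ counts the pairs $(i,j)$ with $i\leq j<n_i$ and $j\leq m$. This gives the formula for $d$. Restriction to $\Pi$ gives
\begin{equation}
\label{restrict}
h_C(m)-h_C(m-1)\geq h_\Gamma(m).
\end{equation}
Summing up to a large $m$, we obtain
$$ md+1-g\ \geq\ \sum_{i<\sigma}\sum_{j=i}^{n_i-1}(m+1-j)\ =\ md-\frac12\sum_{i<\sigma}(n_i-i)(n_i+i-3), $$
which is the stated inequality.
\end{proof}

\begin{lemma}
\label{genus}
For every integer $t$ with $1\leq t\leq\sigma$, we have $g\leq\varphi(t)+1$.
\end{lemma}

\begin{proof}
Put $p_i=n_i-i$, $q_i=n_i+i$ and $d_0=\sum_{i<t}p_i$, so that $\sum_{i<t}q_i=d_0+t(t-1)$. The $p_i$ are positive and decreasing, and the $q_i$ are nondecreasing. Chebyshev's sum inequality, written with its error term, reads
\begin{equation}
\label{head}
d_0\Big(\frac{d_0}t+t-1\Big)-\sum_{i<t}p_iq_i=\frac1t\sum_{i<j<t}(p_i-p_j)(q_j-q_i)\geq0.
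\end{equation}
For the remaining indices $i\geq t$ we have
\begin{equation}
\label{tail}
q_i<2n_i\leq\frac2t\sum_{j<t}n_j=\frac{2d_0}t+t-1.
\end{equation}
Therefore
\begin{align*}
2g-2+3d\leq\sum_{i<\sigma}p_iq_i&\leq d_0\Big(\frac{d_0}t+t-1\Big)+(d-d_0)\Big(\frac{2d_0}t+t-1\Big)\\
&=2\varphi(t)+3d-\frac{(d-d_0)^2}t.\qedhere
\end{align*}
\end{proof}

Together these lemmas give Halphen's bound in the following form.

\begin{proposition}
\label{halphen}
Let $s\geq0$ be an integer with $s(s+1)<d$ and $g>\varphi(s+1)+1$. Then $C\subset\PP^3$ lies on a surface of degree at most $s$.
\end{proposition}

\begin{proof}
Lemma \ref{genus} gives $\sigma\leq s$, so Lemma \ref{lift} applies.
\end{proof}

\subsection{Curves on a surface}
The second step is stated in $\PP^r$, since we shall use it again. For a surface of degree $k$ in $\PP^3$, the integer $e$ below is $k-4$.

\begin{proposition}
\label{system}
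Let $C$ lie on an integral complete intersection surface $S\subset\PP^r$, with $\omega_S=\OO_S(e)$. Then $[C]$ lies on an irreducible subvariety of the Hilbert scheme of $S$ of dimension
$$ h^1(\OO_C(e))=g-1-ed+h^0(\OO_C(e)). $$
\end{proposition}

\begin{proof}
Let $\II\subset\OO_S$ be the ideal sheaf of $C$, and put $V=\mathrm{Hom}(\II,\OO_S)$. Apply $\mathrm{Hom}(-,\OO_S)$ to $0\to\II\to\OO_S\to\OO_C\to0$. Since $H^0(\OO_S)=\CC$ and $H^1(\OO_S)=0$, we get
$$ 0\to\CC\to V\to\mathrm{Ext}^1_S(\OO_C,\OO_S)\to0. $$
By Serre duality on $S$ \cite[III.7.6]{Ha1}, the last space is dual to $H^1(\OO_C(e))$. So the space $\PP(V)$ of lines in $V$ has dimension $h^1(\OO_C(e))$.

As $S$ is integral, every nonzero $\alpha\in V$ is injective. The quotients $\OO_S/\alpha(\II)$ thus have constant Hilbert polynomial, and form a flat family over $\PP(V)$ that includes $\OO_C$. Two maps with the same image differ by an automorphism of $\II$. This is a scalar, because $\mathrm{End}(\II)$ is a finite-dimensional subalgebra of the field $\CC(S)$. Hence $\PP(V)$ maps injectively to the Hilbert scheme.
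\end{proof}

The bound follows by combining the two steps.

\begin{proof}[Proof of Theorem \ref{main}, main case]
By Theorem \ref{classical} we may assume $g\geq d\sqrt d$. The function $\varphi$ decreases on $(0,\sqrt d\,]$, and
$$ \varphi(1)\geq\pi(d,3)\geq g\geq d\sqrt d>\varphi(\sqrt d-1). $$
So the smaller root $\tau$ of $\varphi(\tau)=g$ lies in $[1,\sqrt d-1)$. The quadratic formula gives
$$ \tau-1=\frac{g+d-\sqrt{g^2-d^3+4dg+4d^2}}d, $$
which equals the fraction in the definition of $\mu$. Hence $\mu=\lfloor\tau\rfloor$, and $t=\mu+1$ satisfies
\begin{equation}
\label{trange}
2\leq t<\sqrt d,\qquad\varphi(t)<g.
\end{equation}

Let $U$ be one of the components in the definition of $l_{d,g,3}$. Choose $[C]\in U$ general, so that it lies on no other component. Suppose $\sigma\leq\mu$. By Lemma \ref{lift}, a surface of least degree through $C$ has degree $k\leq\mu$. It is integral by minimality, so Proposition \ref{system} gives
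$$ \dim U\geq g-1-(k-4)d\geq4d+g-1-\mu d. $$
The alternative is $\sigma\geq t$. By Lemma \ref{genus} and \eqref{trange}, this can happen only when $g=\lfloor\varphi(t)\rfloor+1$.
\end{proof}

\subsection{Curves of borderline genus}
In this subsection $g^2\geq d^3$, $t=\mu+1$ and $g=\lfloor\varphi(t)\rfloor+1$. Put
$$ \nu=g-1-(t-4)d+\binom{t-1}3+\binom{t+3}3-1. $$
The two binomial coefficients add up to $(t^3+11t)/3$, so
\begin{equation}
\label{compare}
\nu\geq4d+g-1-\mu d\quad\Longleftrightarrow\quad 3d<t^3+11t.
\end{equation}
The curves that arise here are extremal in the sense of \cite{GP}, and the dimensions of their families are known \cite[Theorem 3.1]{KO}. We derive what we need directly.

\begin{lemma}
\label{ci}
If $\sigma\geq t\geq4$, then $C$ is a complete intersection of type $(t,d/t)$.
\end{lemma}

\begin{proof}
Since $g>\varphi(t)$, the estimates in the proof of Lemma \ref{genus} lose less than $2$ in total. Suppose $q_{l-1}<q_l$ for some $1\leq l<t$. For $i<l\leq j<t$, the numbers $p_i-p_j$ and $q_j-q_i$ are positive integers with sum $2(j-i)$, so their product is at least $2(j-i)-1$. Summing over these pairs shows that \eqref{head} loses at least
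$$ \frac{l(t-l)(t-1)}t\geq\frac{(t-1)^2}t>2. $$
Hence $q_0=\dots=q_{t-1}$. In other words, $n_i=m+t-1-i$ for $i<t$, where $m=n_{t-1}$. If $\sigma>t$, then \eqref{tail} loses more than $t-1$ at $i=t$, which is again too much. So $\sigma=t$ and $d=tm$, and $m>t$ by \eqref{trange}.

Now $\varphi(t)$ is an integer. Thus $g=\varphi(t)+1$, and \eqref{restrict} is an equality in every degree. The Hilbert series of $C$ is therefore $(1-T^t)(1-T^m)/(1-T)^4$. It follows that a surface $S$ of least degree through $C$ has degree $t$, and that some surface of degree $m$ contains $C$ but not $S$. Since $S$ is integral, the two surfaces meet in a complete intersection curve of degree $d$, which must be $C$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Suppose first that $(d,g)$ is not exceptional. The inequalities $d\sqrt d\leq g\leq(d-2)^2/4$ force $d\geq20$. So $t\geq4$, as otherwise the pair would be exceptional. Let $U$ and $C$ be as before. Only the case $\sigma\geq t$ remains, and there $C$ is a complete intersection of type $(t,m)$ with $m>t$. Such curves form an irreducible family, and each lies on a unique surface $S$ of degree $t$. By the count in Proposition \ref{system}, the family has dimension
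$$ \binom{t+3}3-1+\dim|\OO_S(m)|=\binom{t+3}3-1+h^1(\OO_C(t-4))=\nu. $$
As $t\mid d$ and the pair is not exceptional, $3d<t^3+11t$. So \eqref{compare} gives \eqref{bound}.

Now suppose that $(d,g)$ is exceptional. Then $d\geq t(t^2+11)/3>t(t+2)$, whence
$$ \varphi(t)-\varphi(t+1)=\frac d{t(t+1)}\cdot\frac{d-t(t+1)}2>1. $$
Proposition \ref{halphen} applies with $s=t$, and Proposition \ref{system} gives \eqref{bound} with $\mu+1$ in place of $\mu$.

It remains to show that \eqref{bound} itself fails. Write $d=mt+\epsilon$ with $0\leq\epsilon<t$. Then $m\geq t+2$, and $\epsilon=0$ unless $t\leq3$. Take a smooth surface $S$ of degree $t$, with plane section $H$. Let $E\subset S$ be zero, a line or a smooth conic, according as $\epsilon=0,1,2$. The system $|H+E|$ has no base points, since $(H+E)\cdot E\geq0$ and $H^1(\OO_S(1))=0$. So we may choose a smooth irreducible $C\in|mH+E|$, and $C-jH$ is very ample for $j\leq t$.

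The number $d^2/t-C^2=\epsilon^2/t-E^2$ is $0$, $\frac12$ or $\frac43$. By adjunction, $C$ has genus $\lfloor\varphi(t)\rfloor+1=g$. By Kodaira vanishing, $H^0(\OO_S(j))\to H^0(\OO_C(j))$ is bijective for $j\leq t$. In particular $C$ is nondegenerate, and the sequence
$$ 0\to\omega_C(4-t)\to\NN_{C/\PP^3}\to\OO_C(t)\to0 $$
gives $l_{d,g,3}\leq h^0(\NN_{C/\PP^3})\leq\nu$. By \eqref{compare}, this is less than $4d+g-1-\mu d$.
\end{proof}

\section{The Hilbert scheme of curves in $\PP^r$}
This section proves Theorem \ref{rigid}. We project $C$ to $\PP^3$ several times and intersect the cones over the surfaces given by Proposition \ref{halphen}. Cutting by such cones is a classical device, cf.\ \cite{Mu}.

\begin{lemma}
\label{cones}
Let $C\subset\PP^r$, and let $s$ satisfy the hypotheses of Proposition \ref{halphen}. Then $C$ lies on a surface $S$ that is a complete intersection of hypersurfaces of degree at most $s$, with $C\not\subset S_{sing}$.
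\end{lemma}

\begin{proof}
Let $X\supset C$ be a complete intersection of dimension at least $3$ that is smooth at a general point of $C$. We start with $X=\PP^r$. A general linear projection $\rho\colon\PP^r\dashrightarrow\PP^3$ embeds $C$ and is dominant on every component of $X$. Moreover, $\rho|_X$ is a submersion at a general point of $C$.

Let $F$ be a nonzero form of least degree vanishing on $\rho(C)$. Then $\deg F\leq s$ by Proposition \ref{halphen}. By minimality, some partial derivative of $F$ does not vanish identically on $\rho(C)$. So $\rho^*F$ vanishes on $C$ but on no component of $X$, and its differential on $X$ is nonzero at a general point of $C$. Replace $X$ by $X\cap\{\rho^*F=0\}$, and repeat until $X$ is a surface.
\end{proof}

This surface need not be integral, so we record a variant of Proposition \ref{system}.

\begin{lemma}
\label{variant}
Proposition \ref{system} remains true if the integrality of $S$ is replaced by the assumption $C\not\subset S_{sing}$.
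\end{lemma}

\begin{proof}
The computation of $\dim V$ is unchanged. Since $S$ has no embedded points, $\alpha\in V$ is injective exactly when it is a unit at every generic point of $S$. This defines an open subset of $\PP(V)$ containing the inclusion $\II\subset\OO_S$, and we take the family over it. The sheaf $\II$ is invertible away from the finite set $C\cap S_{sing}$, so there an endomorphism of $\II$ is multiplication by a regular function. As $S$ is Cohen--Macaulay, the function extends to $S$, and is constant. Hence $\mathrm{End}(\II)=\CC$ as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Put $\xi=\sqrt{d/(2r-5)}$ and $s=\lfloor\xi\rfloor$. The hypothesis reads $g\geq(r-2)\xi d$. We have $s(s+1)\leq2\xi^2<d$ and
$$ \varphi(s+1)\leq\frac d2\Big(\xi+\frac d\xi-3\Big)=(r-2)\xi d-\frac{3d}2<g-1. $$
Lemma \ref{cones} gives a surface with $e\leq(r-2)s-r-1$. By Lemma \ref{variant}, $C$ moves in an irreducible family of dimension at least
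$$ (r+1)d+g-1-(r-2)sd\geq(r+1)d-1. $$
A nondegenerate curve of genus at least $2$ has $d\geq r+2$, by Riemann--Roch and Clifford's theorem. So the dimension exceeds $(r+1)^2-1=\dim\mathrm{PGL}_{r+1}$.
\end{proof}

\section{The Hilbert scheme of curves on a quadric threefold}
This section proves Theorem \ref{quadric}. No genus bound is needed here, provided we keep the term $h^0(\OO_C(e))$ in Proposition \ref{system}.

\begin{proof}[Proof of Theorem \ref{quadric}]
Let $[C]$ be a general point of a component $U$ of $\HH_{d,g}(Q)$. Choose $S\in|\OO_Q(k)|$ containing $C$, with $k$ minimal. Then $k\geq2$, and $S$ is integral because $\operatorname{Pic}Q$ is generated by $\OO_Q(1)$. It is a complete intersection with $\omega_S=\OO_S(k-3)$. Put $y=k-2$. By the minimality of $k$,
$$ h^0(\OO_C(k-3))\geq h^0(\OO_Q(k-3))=\sum_{i=1}^{y}i^2\geq\frac{y^3}3. $$
On $y\geq0$, the function $yd-y^3/3$ is largest at $y=\sqrt d$. So Proposition \ref{system} gives
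\[ \dim U\geq g-1+d-\Big(yd-\frac{y^3}3\Big)\geq g-1+d-\frac23d\sqrt d>3d.\qedhere \]
\end{proof}

The coefficient $\frac23$ cannot be lowered, since the determinantal curves of \cite[Section 4]{C} form components of dimension $3d$ with $g\sim\frac23d\sqrt d$.

\begin{thebibliography}{99}

\bibitem{C}
D. Chen, \textit{On the dimension of the Hilbert scheme of curves}, arXiv:0808.3604, 2008. Statements and numbering refer to this version.

\bibitem{CC}
L. Chiantini, C. Ciliberto, \textit{A few remarks on the lifting problem}, Ast\'erisque 218, 95--109, 1993

\bibitem{GP}
L. Gruson, C. Peskine, \textit{Genre des courbes de l'espace projectif}, Algebraic geometry (Troms\o, 1977), 31--59, Lecture Notes in Math. 687, Springer, 1978

\bibitem{GP2}
L. Gruson, C. Peskine, \textit{Section plane d'une courbe gauche: postulation}, Enumerative geometry and classical algebraic geometry (Nice, 1981), 33--35, Progr. Math. 24, Birkh\"auser, 1982

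\bibitem{H}
J. Harris, \textit{The genus of space curves}, Math. Ann. 249, 191--204, 1980

\bibitem{HM}
J. Harris, I. Morrison, \textit{Moduli of curves}, Springer, 1998

\bibitem{Ha1}
R. Hartshorne, \textit{Algebraic geometry}, Springer, 1977

\bibitem{Ha2}
R. Hartshorne, \textit{Generalized divisors and biliaison}, arXiv:math/0301162, 2003

\bibitem{KKL}
C. Keem, Y.-H. Kim, A. F. Lopez, \textit{Irreducibility and components rigid in moduli of the Hilbert scheme of smooth curves}, Math. Z. 292, 1207--1222, 2019

\bibitem{KO}
J. O. Kleppe, J. C. Ottem, \textit{Components of the Hilbert scheme of space curves on low-degree smooth surfaces}, arXiv:1204.4819, 2012

\bibitem{L}
O. A. Laudal, \textit{A generalized trisecant lemma}, Algebraic geometry (Troms\o, 1977), 112--149, Lecture Notes in Math. 687, Springer, 1978

\bibitem{MS}
E. Macr\`\i, B. Schmidt, \textit{Derived categories and the genus of space curves}, arXiv:1801.02709, 2018

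\bibitem{M}
E. Mezzetti, \textit{Differential-geometric methods for the lifting problem and linear systems on plane curves}, arXiv:alg-geom/9309005, 1993

\bibitem{Mu}
D. Mumford, \textit{Varieties defined by quadratic equations}, Questions on algebraic varieties (C.I.M.E., Varenna, 1969), 29--100, Cremonese, 1970

\end{thebibliography}
\end{document}
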